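\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\ex}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sse}{\subseteq}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Approximability of Truthful Combinatorial Public Projects:\\ A Classification of Submodular Bidding Languages}
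\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Combinatorial Public Projects}, a planner selects at most $k$ of $m$ projects so as to maximize the welfare of self-interested players. Polynomial-time truthful-in-expectation mechanisms can obtain a $1-1/e$ fraction of the optimum for matroid rank sum valuations, yet with value queries they lose a polynomial factor for general submodular valuations. We determine what happens in between.

We consider every bidding language whose valuations are weighted sums of copies of given monotone submodular functions, and associate with it a single number $\theta^*$, its \emph{concavity index}. Assuming $NP\neq RP$, the best ratio of a polynomial-time truthful-in-expectation mechanism is $1-1/e$ if $\theta^*=0$, is $(\log m)^{-1/(1-\theta^*)}$ up to an arbitrarily small error in the exponent if $0<\theta^*<1$, and is polynomially small if $\theta^*>1$. At $\theta^*=1$ the loss is superpolylogarithmic but subpolynomial. All four cases occur for functions on four elements. In particular, a language admits a constant-factor truthful mechanism if and only if Dughmi's rounding scheme is convex for it. The same index decides whether truthful \emph{combinatorial auctions} must lose a polynomial factor.
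\end{abstract}

\section{Introduction}

Algorithmic mechanism design asks how much is lost when an efficient approximation algorithm must also be truthful. One of its main test cases is \emph{Combinatorial Public Projects} (CPP). There are $m$ projects and $n$ players, player $i$ has a private valuation $v_i$ on sets of projects, and a planner must pick a set $S$ with $|S|\leq k$ so as to maximize the welfare $\sum_i v_i(S)$. For monotone submodular valuations, the non-strategic problem is fully understood. The greedy algorithm has ratio $1-1/e$ \cite{NWF78}, and this is optimal already for coverage functions \cite{Feige98}. Every class between the two therefore has the same approximability.

With incentives, only the two ends of this spectrum are understood. Dughmi \cite{Dughmi11}, using the \emph{convex rounding} framework of Dughmi, Roughgarden and Yan \cite{DRY11}, gave a truthful-in-expectation $(1-1/e)$-approximation for matroid rank sum valuations. It was later extended to sums of gross substitutes \cite{DRY16}. The analysis rests on an algebraic property of these valuations: their discrete Hessian matrices are negative semi-definite. At the other end, Dughmi and Vondr\'ak \cite{DuV11} showed that truthful-in-expectation mechanisms making polynomially many value queries lose a factor $m^{\Omega(1)}$ on general submodular valuations.

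It is not clear from these results where the boundary lies, or what it looks like. The Hessian condition might be an artifact of one rounding scheme. The lower bound uses valuations that are tailored to the mechanism under attack, and says little about any particular bidding language. For which valuations, then, is truthfulness free? And when it is not free, what does it cost?

\subsection{Contributions}

We answer these questions for all bidding languages of the following form. Let $\F$ be any set of monotone submodular functions, which we call \emph{templates}. A \emph{copy} of a template $f:2^{[r]}\to\RR_+$ is given by disjoint, possibly empty, sets of projects $B_1,\ldots,B_r$, and has value
\[ f_B(S)=f(\{i : S\cap B_i\neq\emptyset\}). \]
One may think of $f$ as a valuation for $r$ features, where any project in $B_i$ provides feature $i$. The \emph{language} $\V(\F)$ consists of the non-negative weighted sums of copies of templates. A single one-element template generates the coverage functions, and the matroid rank functions generate the matroid rank sums. Every class of monotone submodular valuations closed under weighted sums and copies is generated by its own members.

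Each set function with $f(\emptyset)=0$ is in a unique way a \emph{signed} coverage function,
\begin{equation}\label{eq:signed}
f(S)=\sum_{T\neq\emptyset} w_T\cdot\one[S\cap T\neq\emptyset].
\end{equation}
This follows from M\"obius inversion; the coefficients $w_T$ are the $W$-transform of Chakrabarty and Huang \cite{CH12}. For a vector $p$ we write $p(T)=\sum_{i\in T}p_i$.

\begin{definition}\label{def:index}
For $\theta>0$, the function $f$ is \emph{$\theta$-concave} if
\[ \sum_{T\neq\emptyset} w_T\,\frac{d(T)^2}{p(T)^{\theta}}\geq 0 \qquad\text{for all real vectors $d$ and all positive vectors $p$.}\]
The \emph{concavity index} $\theta^*(\F)\in[0,\infty]$ is the infimum of the $\theta>0$ for which all $f\in\F$ are $\theta$-concave.
\end{definition}

We call a ratio $\rho(m)$ \emph{achievable} if some truthful-in-expectation mechanism, running in expected polynomial time, obtains in expectation a $\rho(m)$ fraction of the optimal welfare on all instances with $m$ sufficiently large. Our main result is that the index governs which ratios are achievable.

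\begin{theorem}\label{thm:main}
Assume $NP\neq RP$. Let $\F$ be a set of templates, not all zero, with index $\theta^*$. For combinatorial public projects with valuations in $\V(\F)$:
\begin{enumerate}
\item If $\theta^*=0$, then $1-1/e$ is achievable, and no larger constant is.
\item If $0<\theta^*<1$, then $(\log m)^{-C}$ is achievable for $C>\frac{1}{1-\theta^*}$, and is not achievable for $C<\frac{1}{1-\theta^*}$.
\item If $\theta^*=1$, then $2^{-O(\sqrt{\log m})}$ is achievable, and $(\log m)^{-C}$ is not achievable for any constant $C$.
\item If $\theta^*>1$, then there is a $\gamma>0$ such that $m^{-\gamma}$ is not achievable.
\end{enumerate}
\end{theorem}

The index is zero exactly when all discrete Hessians are negative semi-definite (Lemma \ref{lem:index}). The sufficient condition of \cite{DRY11,Dughmi11} is thus also necessary, and no other technique can reach a constant ratio for any further language.

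\begin{corollary}
Assume $NP\neq RP$. If all discrete Hessians of all templates are negative semi-definite, then $1-1/e$ is achievable. Otherwise, not even $\Omega(1/\log m)$ is achievable.
\end{corollary}

All cases of Theorem \ref{thm:main} occur within one family of templates on four elements,
\begin{equation}\label{eq:example}
 f_t(S)=\min\big\{2,\ |S\cap\{1,2,3\}|+2\cdot\one[4\in S]\big\}+t\cdot\one[S\cap\{1,2,3\}\neq\emptyset],\qquad t\geq0.
\end{equation}
The index is $0$ for $t\geq 1/6$, equals $\log_{3/2}\frac{3t}{9t-1}$ for $1/7\leq t\leq 1/6$, and exceeds $1$ for $t<1/7$ (Appendix \ref{app:example}). As $t$ falls from $1/6$ to $1/7$, the exponent of $\log m$ rises from $1$ to infinity. The non-strategic ratio is $1-1/e$ throughout.

The index also locates the threshold of polynomial hardness for combinatorial auctions.

\begin{theorem}\label{thm:auctions}
For combinatorial auctions with $m$ items and valuations in $\V(\F)$, the ratio $(\log m)^{-O(1)}$ is achievable if $\theta^*<1$, and $2^{-O(\sqrt{\log m})}$ is achievable if $\theta^*=1$. If $\theta^*>1$, there is a $\gamma>0$ such that $m^{-\gamma}$ is not achievable unless $NP=RP$.
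\end{theorem}

Our lower bound applies as well to the following very simple valuations. If the value $2$ were disallowed, they would be matroid rank sums.

\begin{theorem}\label{thm:budget}
Suppose valuations are explicit weighted sums of budget-additive functions with budget $2$ and item values in $\{0,1,2\}$. There is a $\gamma>0$ such that, unless $NP=RP$, the ratio $m^{-\gamma}$ is achievable neither for combinatorial public projects nor for combinatorial auctions.
\end{theorem}

The positive results come from a new convex rounding scheme. Where \cite{Dughmi11} draws $k$ projects from a distribution, we draw a \emph{random number} of projects, with a power-law tail. This averages the discrete Hessians into exactly the quadratic form of Definition \ref{def:index}. The cardinality constraint cuts off the tail, and we absorb the resulting error by raising the marginals to a power slightly below one.

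The negative results use the same power law in the valuations. From any template that is not $\theta$-concave, we build valuations that encode a Max-Cut instance at all scales at once. An efficient mechanism can avoid solving that instance only if its menu improves noticeably whenever the set of relevant projects doubles. After $\Theta(\log m)$ doublings the menu is too good to be feasible.

We do not determine the exact ratio at $\theta^*=1$, the best exponent $\gamma$, or the best ratio for auctions when $0<\theta^*\leq 1$. Our lower bounds use that one player's valuation may be a sum of many terms. They do not apply to players who each hold, say, a single budget-additive function.

\subsection{Additional Related Work}

CPP was introduced by Papadimitriou, Schapira and Singer \cite{PSS08}, in the variant where exactly $k$ projects must be chosen. They, and Buchfuhrer, Schapira and Singer \cite{BSS10}, proved polynomial lower bounds for deterministic mechanisms. Dobzinski \cite{Dobzinski11} proved value-query lower bounds for universally truthful mechanisms, and for truthful-in-expectation mechanisms in the exact variant. He also introduced the approach of arguing directly about the menu of one player, which we follow.

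Two works are closest to our lower bound. The plan of boosting a mechanism's menu through a sequence of sets of doubling size is due to Dughmi and Vondr\'ak \cite{DuV11}, who also use scaling of valuations to deal with payments. Their boosting step is a symmetry gap argument. It composes and perturbs submodular functions in ways that a fixed language does not allow. They also record the observation, due to the authors of \cite{DRY11}, that Poisson rounding is not convex for the function $f_0$ of \eqref{eq:example}. Dobzinski and Vondr\'ak \cite{DoV12} turned this argument into an $n^{-\gamma}$ bound for auctions with any fixed number $n$ of players, assuming $NP\not\sse P/\mathrm{poly}$, using valuations that encode formulas by list-decodable codes. They asked for impossibility results for specific bidding languages. They also ruled out constant ratios for the exact variant of CPP with coverage valuations.

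Given demand queries, much better auctions are known; the best for submodular valuations loses a factor $O(\log\log m)$ \cite{RS26}. Our mechanisms are given only the descriptions of the valuations. Finally, the form of Theorem \ref{thm:main} is modeled on classifications of constraint satisfaction problems by their approximability, such as \cite{KSTW01}.

\section{Preliminaries}

\subsection{Problems and Valuations}

Templates are rational-valued, normalized ($f(\emptyset)=0$), monotone and submodular. Their copies, and sums of copies, inherit these properties. A valuation in $\V(\F)$ is \emph{described} by a list of terms, each consisting of a rational weight, the table of a template, and the incidence vectors of the sets $B_i$. Running time is measured in $n$, $m$ and the length of the descriptions. A non-zero template has an element of positive value. Using copies with one non-empty set $B_i$, we see that $\V(\F)$ contains all coverage functions, and in particular all additive functions.

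In CPP, an outcome is a set $S\sse[m]$ with $|S|\leq k$, where $1\le k\le m$. In a combinatorial auction, an outcome consists of disjoint sets $S_1,\ldots,S_n\sse[m]$ and has welfare $\sum_i v_i(S_i)$.

\subsection{Mechanism Design Basics}

A mechanism maps reported descriptions to a random outcome and random payments of finite expectation. It is \emph{truthful-in-expectation} if, whatever the others report, each player maximizes expected value minus expected payment by reporting his own description.

Let $\PP_k=\{x\in[0,1]^m:\sum_j x_j\leq k\}$. A \emph{rounding scheme} $r$ maps each $x\in\PP_k$ to a distribution over sets of size at most $k$, independently of the valuations. It is \emph{convex} for a class of valuations if $\ex_{S\sim r(x)}[v(S)]$ is concave in $x$ for all $v$ in the class. It is \emph{$\alpha$-approximate} if $\ex_{S\sim r(\one_O)}[v(S)]\geq\alpha v(O)$ for all such $v$ and all $|O|\leq k$. The allocation rule that maximizes expected welfare over $x$, and then samples from $r(x)$, is \emph{maximal-in-distributional-range}, and VCG payments make it truthful-in-expectation \cite{DD09,DRY11}.

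\subsection{Lotteries, Discrete Hessians and the Index}\label{sec:index}

Let $v:2^{[m]}\to\RR$ have coefficients $w_T$ as in \eqref{eq:signed}. Sums over $T$ always range over non-empty sets. The \emph{discrete Hessian} \cite{DRY11} of $v$ at $S$ is the matrix
\[ \HH^v_S(i,j)=v(S\cup\{i,j\})-v(S\cup\{i\})-v(S\cup\{j\})+v(S). \]
If $v$ is monotone and submodular, all its entries are non-positive. Substituting \eqref{eq:signed} gives
\begin{equation}\label{eq:hessian}
 \HH^v_S=-\sum_{T:\,T\cap S=\emptyset} w_T\,\one_T\one_T^\top .
\end{equation}
Let $p\geq 0$ satisfy $p([m])\leq 1$. A \emph{draw} from $p$ yields project $j$ with probability $p_j$, and nothing with the remaining probability. Let $S_\ell(p)$ be the set obtained from $\ell$ independent draws. It misses $T$ with probability $(1-p(T))^\ell$. We will use the binomial series
\begin{equation}\label{eq:binomial}
 y^{-\theta}=\sum_{\ell\geq0} b_\ell(\theta)\,(1-y)^\ell\quad(0<y\leq1),\qquad\text{where } b_\ell(\theta)=\prod_{i=1}^{\ell}\frac{i-1+\theta}{i}.
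\end{equation}
For fixed $\theta>0$ we have $b_\ell(\theta)=\Theta((\ell+1)^{\theta-1})$. For $\theta\leq1$ this sequence is non-increasing.

\begin{lemma}\label{lem:index}
The following hold for every $\theta>0$.
\begin{enumerate}
\item[(a)] Copies and non-negative weighted sums of $\theta$-concave functions are $\theta$-concave.
\item[(b)] If $v$ is $\theta$-concave, $p>0$, $p([m])\leq1$, and $h\geq0$ is an integer, then
\[\sum_T w_T\,(1-p(T))^h\,p(T)^{-\theta}\,\one_T\one_T^\top\succeq0.\]
\item[(c)] If $v$ is $\theta$-concave, then it is $\theta'$-concave for all $\theta'>\theta$.
\end{enumerate}
Moreover, $v$ is $\theta$-concave for all $\theta>0$ if and only if $\HH^v_S\preceq0$ for all $S$.
\end{lemma}
\begin{proof}
The condition is linear in the function, so it is preserved by sums. The condition for $f_B$ at $(p,d)$ is the condition for $f$ at $p'_i=p(B_i)$, $d'_i=d(B_i)$. If $B_i$ is empty, we set $d'_i=0$ and let $p'_i\to0$. This proves (a).

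Letting $p_i\to\infty$ for all $i\in S$ in Definition \ref{def:index} shows that
\begin{equation}\label{eq:contract}
 \sum_{T:\,T\cap S=\emptyset}w_T\,p(T)^{-\theta}\,\one_T\one_T^\top\succeq0\qquad\text{for all $S$ and all $p>0$.}
\end{equation}
Averaging over $S=S_h(p)$ gives (b). For (c), we may scale $p$ so that $p([m])\le 1$. Multiply (b) by $b_h(\theta'-\theta)$ and sum over $h$ using \eqref{eq:binomial}.

By \eqref{eq:hessian}, the discrete Hessians are all negative semi-definite exactly when \eqref{eq:contract} holds with $\theta=0$. In that case, the arguments for (b) and (c) show that $v$ is $\theta'$-concave for all $\theta'>0$. The converse follows by letting $\theta\to0$ in \eqref{eq:contract}.
\end{proof}

By the lemma and continuity in $\theta$, every valuation in $\V(\F)$ is $\theta$-concave for all positive $\theta\geq\theta^*$. For $0<\theta<\theta^*$, some template is not $\theta$-concave.

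\section{The Mechanism}\label{sec:mechanism}

This section establishes the positive half of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
For CPP with $\theta$-concave monotone submodular valuations and rational $\theta$, the ratio $\Omega((\log m)^{-1/(1-\theta)})$ is achievable if $0<\theta<1$, and $2^{-O(\sqrt{\log m})}$ is achievable if $\theta=1$. If all discrete Hessians are negative semi-definite, then $1-1/e$ is achievable.
\end{theorem}

We define the rounding scheme and bound its approximation ratio in Section \ref{sec:scheme}. We prove convexity in Sections \ref{sec:warmup} and \ref{sec:convexity}, and choose the parameters in Section \ref{sec:parameters}. The numerical issues are deferred to Appendix \ref{app:solve}, where Lemma \ref{lem:solve} turns each of our $\alpha$-approximate convex schemes into an exactly truthful mechanism with ratio $(1-\frac1{11m})\alpha$. The mechanism uses the valuations only through values of sets and of lotteries $S_\ell(p)$, so it also works in the bounded-lottery-value oracle model of \cite{Dughmi11}.

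\subsection{The Mixed-Lottery Rounding Scheme}\label{sec:scheme}

\begin{algorithm}[h]
\caption{The Mixed-Lottery Rounding Scheme $r_{\mu,\epsilon}$}
\begin{algorithmic}[1]
\item[\textbf{Parameters:}] A distribution $\mu$ on $\{1,\ldots,k\}$ and a number $\epsilon\in[0,2]$
\item[\textbf{Input:}] $x\in\PP_k$
\STATE Let $p_j(x)=x_j^{1/(1+\epsilon)}/(k\,m^{\epsilon})$ for each $j\in[m]$
\STATE Draw $N\sim\mu$
\STATE Output $S_N(p(x))$
\end{algorithmic}
\end{algorithm}

By concavity, $\sum_j x_j^{1/(1+\epsilon)}\leq k\,(m/k)^{\epsilon/(1+\epsilon)}\leq km^\epsilon$. Hence $\sum_jp_j(x)\leq1$ and the scheme is well defined.

\begin{lemma}\label{lem:approx}
If $N\geq h$ with probability one, then $r_{\mu,\epsilon}$ is $\alpha$-approximate for monotone submodular valuations, where $\alpha=1-\big(1-\frac{1}{km^\epsilon}\big)^h\geq(1-\frac1e)\frac{h}{km^\epsilon}$.
\end{lemma}
\begin{proof}
Order $O$ arbitrarily, and let $a_j\ge0$ be the marginal value of $j\in O$ given its predecessors. Then $a(O)=v(O)$, and submodularity gives $v(S)\geq a(S)$ for $S\sse O$. A sample from $r_{\mu,\epsilon}(\one_O)$ is a subset of $O$ that contains each $j\in O$ with probability at least $\alpha$.
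\end{proof}

\subsection{Warmup: Convexity for Index Zero}\label{sec:warmup}

Fix a monotone submodular $v$, and let $G_N(p)=\ex[v(S_N(p))]=\sum_Tw_T\,(1-(1-p(T))^N)$. For a given $p$, define
\[ D_j(\ell)=\sum_{T\ni j}w_T(1-p(T))^\ell,\qquad K(\ell)=\sum_Tw_T(1-p(T))^\ell\,\one_T\one_T^\top. \]
The number $D_j(\ell)$ is the expected marginal value of $j$ given $S_\ell(p)$, so it is non-negative and non-increasing in $\ell$. By \eqref{eq:hessian} we have $K(\ell)=-\ex[\HH^v_{S_\ell(p)}]$, so $K(\ell)$ has non-negative entries. Differentiating,
\begin{equation}\label{eq:derivs}
 \partial_jG_N=N\,D_j(N-1),\qquad \nabla^2G_N=-N(N-1)\,K(N-2)\qquad(N\geq2),
\end{equation}
while $G_1$ is linear. If the discrete Hessians are negative semi-definite, then $K(\ell)\succeq0$ and $G_k$ is concave. The scheme with $N=k$ and $\epsilon=0$ is then convex. This is the scheme, and in essence the proof, of \cite{Dughmi11}.

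\subsection{Convexity for Index at Most One}\label{sec:convexity}

Fix $0<\theta\leq1$ and write $b_\ell=b_\ell(\theta)$.

\begin{lemma}\label{lem:convex}
Let $h$ be an integer with $1\leq h\leq k/3$. Let
\[ \mu(N)=\frac1Z\cdot\frac{b_{N-h-2}}{N(N-1)}\quad(h+2\leq N\leq k),\qquad \epsilon=b_{k-h-1}\Big/\sum_{\ell=0}^{k-h-2}\frac{b_\ell}{\ell+h+1}, \]
where $Z$ normalizes $\mu$. Then $\epsilon\leq 2b_{k-h-1}/b_{h-1}\leq 2$, and $r_{\mu,\epsilon}$ is convex for $\theta$-concave monotone submodular valuations.
\end{lemma}

The bound on $\epsilon$ holds because each of the first $h$ terms of the sum is at least $b_{h-1}/(2h)$. For convexity, we first show that $G=\sum_N\mu(N)G_N$ is nearly concave, in the sense that its Hessian is dominated by its gradient.

\begin{claim}\label{claim:nearly}
For $p>0$ with $p([m])\leq1$, we have $\nabla^2G(p)\preceq\epsilon\cdot\diag\big(\partial_jG(p)/p_j\big)$.
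\end{claim}
\begin{proof}
By \eqref{eq:binomial} and Lemma \ref{lem:index}(b),
\[ \sum_{\ell\geq h}b_{\ell-h}K(\ell)=\sum_Tw_T\,(1-p(T))^h\,p(T)^{-\theta}\,\one_T\one_T^\top\succeq0. \]
Together with \eqref{eq:derivs}, this bounds the Hessian by the tail of the series:
\[ Z\cdot\nabla^2G=-\sum_{\ell=h}^{k-2}b_{\ell-h}K(\ell)\ \preceq\ \sum_{\ell\geq k-1}b_{\ell-h}K(\ell). \]
Any symmetric matrix $K$ with non-negative entries satisfies $K\preceq\diag((Kp)_j/p_j)$. Indeed, the two quadratic forms at $d$ differ by $\frac12\sum_{i,j}K_{ij}p_ip_j(d_i/p_i-d_j/p_j)^2$. In our case $(K(\ell)p)_j=D_j(\ell)-D_j(\ell+1)\geq0$. Since $b_\ell$ is non-increasing, the tail telescopes:
\[ Z\cdot\nabla^2G\ \preceq\ b_{k-h-1}\cdot\diag\big(D_j(k-1)/p_j\big). \]
On the other hand, \eqref{eq:derivs} and the monotonicity of $D_j$ give
\[ Z\cdot\partial_jG=\sum_{N=h+2}^k\frac{b_{N-h-2}}{N-1}\,D_j(N-1)\ \geq\ D_j(k-1)\sum_{\ell=0}^{k-h-2}\frac{b_\ell}{\ell+h+1}. \]
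The claim follows from the definition of $\epsilon$.
\end{proof}

We now return to Lemma \ref{lem:convex}. As a function of $x_j>0$, the probability $p_j$ satisfies $p_j''=-\epsilon\,(p_j')^2/p_j$. Let $x\in\PP_k$ be positive, let $y\in\RR^m$, and put $d_j=p_j'y_j$. The second derivative of $G(p(x))$ in direction $y$ is
\[ d^\top\nabla^2G\,d+\sum_j\partial_jG\cdot p_j''\,y_j^2\ =\ d^\top\nabla^2G\,d-\epsilon\sum_j\frac{\partial_jG}{p_j}\,d_j^2, \]
which is non-positive by Claim \ref{claim:nearly}. By continuity, $G(p(x))$ is concave on all of $\PP_k$. This proves Lemma \ref{lem:convex}.

\subsection{Choosing the Parameters}\label{sec:parameters}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If the discrete Hessians are negative semi-definite, take $N=k$ and $\epsilon=0$. Since $(1-1/k)^k\leq e^{-1-1/(2k)}\leq\frac1e-\frac1{11k}$, Lemmas \ref{lem:approx} and \ref{lem:solve} give a ratio of at least $1-1/e$.

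Otherwise, let $R\geq4$ be an integer to be chosen. If $k<R$, take $N=1$ and $\epsilon=0$. This scheme is linear and $1/R$-approximate. If $k\geq R$, use Lemma \ref{lem:convex} with $h=\lfloor k/R\rfloor$. By Lemma \ref{lem:approx}, the ratio is $\Omega(1/(Rm^\epsilon))$.

For $\theta<1$ we have $\epsilon\leq2b_{k-h-1}/b_{h-1}=O(R^{\theta-1})$. Taking $R=\Theta((\log m)^{1/(1-\theta)})$ makes $m^\epsilon=O(1)$. For $\theta=1$ all $b_\ell$ equal $1$, so $1/\epsilon\geq\ln\frac{k}{h+1}\geq\ln(R/2)$. Taking $R=2^{\lceil\sqrt{\log m}\rceil+2}$ makes $Rm^\epsilon=2^{O(\sqrt{\log m})}$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Throughout this section we fix a rational $\theta\in(0,2)$ with $\theta\neq1$, and a template $f:2^{[r]}\to\RR_+$ in $\F$ that is not $\theta$-concave. We put
\[ s=2-\theta,\qquad \bar s=\min\{s,1\}. \]
All constants may depend on $f$ and $\theta$.

\begin{theorem}\label{thm:lower}
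Assume $NP\neq RP$, and let valuations lie in $\V(\F)$. If $\theta<1$, then $(\log m)^{-C}$ is not achievable for CPP for any $C<1/(1-\theta)$. If $\theta>1$, then for some $\gamma>0$ the ratio $m^{-\gamma}$ is achievable neither for CPP nor for combinatorial auctions.
\end{theorem}

Theorem \ref{thm:main} follows by applying Theorem \ref{thm:upper} with $\theta$ at or just above $\theta^*$, and Theorem \ref{thm:lower} with $\theta$ just below $\min\{\theta^*,2\}$. The optimality of $1-1/e$ is Feige's theorem on maximum coverage \cite{Feige98}.

The proof is organized as follows. Section \ref{sec:gadget} builds from $f$ a function that rewards imbalance at every scale. Section \ref{sec:maxcut} uses it to encode Max-Cut, and Section \ref{sec:realize} expresses the result in the bidding language. Section \ref{sec:boost} deduces that the menu of an efficient mechanism must improve from each level to the next. We reach a contradiction for CPP in Section \ref{sec:cpp}, and for auctions in Section \ref{sec:ca}. The only hardness result we need is the following consequence of the PCP theorem (see e.g.\ \cite{Hastad01}).

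\begin{fact}\label{fact:maxcut}
There are constants $0<\beta<\alpha\leq1$ such that it is NP-hard to distinguish loopless multigraphs in which some cut contains at least an $\alpha$ fraction of the edges (\emph{yes-instances}) from those in which every cut contains at most a $\beta$ fraction (\emph{no-instances}).
\end{fact}

Fix $\eta\in(0,1)$ so small that $\alpha'=\alpha(1-\eta)$ exceeds $\beta'=\beta(1+\eta)^3(1-\eta)^{-2}$.

\subsection{A Multi-Scale Gadget}\label{sec:gadget}

For $y\in\RR_+^r$, let $F(y)=\sum_Tw_T(1-e^{-y(T)})$, where $w_T$ are the coefficients of $f$. This is the expected value of a copy $f_B(S)$ when the counts $|S\cap B_i|$ are independent Poisson variables with means $y_i$. We use two properties of $F$.
\begin{itemize}
\item[(F1)] $F$ is non-negative, bounded and Lipschitz, $F(0)=0$, and all entries of $\nabla^2F$ are non-positive.
\item[(F2)] There are rational vectors $c_0>0$ and $d_0$ with $I:=\int_0^\infty\lambda^{\theta-1}\,d_0^\top\nabla^2F(\lambda c_0)\,d_0\,d\lambda>0$. Moreover, $\nabla^2F(\lambda y)$ decays exponentially in $\lambda$, uniformly for $y$ near $c_0$.
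\end{itemize}
The last part of (F1) holds because, by \eqref{eq:hessian}, $\nabla^2F(y)$ is an average of discrete Hessians. For (F2), note that $I=-\Gamma(\theta)\sum_Tw_T\,d_0(T)^2/c_0(T)^\theta$, and that $f$ is not $\theta$-concave.

We now mix over scales. Define
\[ P(y)=\int_1^\infty F(\lambda y)\,\lambda^{-s-1}\,d\lambda,\qquad \psi(z)=\int_1^\infty(1-e^{-\lambda z})\,\lambda^{-s-1}\,d\lambda. \]
Both functions are bounded, and $\psi$ is increasing and concave. We have
\begin{equation}\label{eq:psi}
 \psi(z)=O(z^{\bar s})\ \text{ for } z\geq0,\qquad \psi(z)\geq\psi(1)z^{\bar s}\ \text{ for } 0\le z\leq1,\qquad -\psi''(z)=\Omega(z^{-\theta})\ \text{ for } 0<z\leq2.
\end{equation}
For $s>1$, the first two bounds follow from concavity and $\psi'(0)<\infty$. For $s<1$, they follow from $\psi(z)=z^s\int_z^\infty(1-e^{-u})u^{-s-1}du$. The third follows from $-\psi''(z)=z^{-\theta}\int_z^\infty e^{-u}u^{\theta-1}du$. By (F1), we also have $|P(y)-P(y')|=O(\psi(\|y-y'\|))$. Thus $P$, like $\psi$, is H\"older continuous with exponent $\bar s$.

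\begin{claim}\label{claim:gain}
There are rational vectors $c>0$ and $d$ with $|d_i|\leq c_i$ for all $i$, and a constant $\kappa>0$, such that
\[ \Delta(z,\sigma):=\tfrac12P(zc+\sigma d)+\tfrac12P(zc-\sigma d)-P(zc) \]
satisfies $(1-\eta)\,\kappa z^{-\theta}\sigma^2\leq\Delta(z,\sigma)\leq(1+\eta)\,\kappa z^{-\theta}\sigma^2$ whenever $0<z\leq2$ and $|\sigma|\leq z$.
\end{claim}
\begin{proof}
Let $c=\tau c_0$ and $d=\tau^2d_0$ for a small rational $\tau>0$. Differentiating under the integral sign and rescaling $\lambda$,
\[ \frac{\partial^2}{\partial\sigma^2}P(zc+\sigma d)=\tau^{4-\theta}z^{-\theta}\int_{\tau z}^\infty\lambda^{\theta-1}\,d_0^\top\nabla^2F\Big(\lambda\big(c_0+\tau\tfrac{\sigma}{z}d_0\big)\Big)\,d_0\,d\lambda. \]
By (F2) and dominated convergence, the integral tends to $I$ as $\tau\to0$, uniformly over $0<z\leq2$ and $|\sigma|\leq z$. For small $\tau$, the claim follows from Taylor's theorem with $\kappa=\tau^{4-\theta}I/2$.
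\end{proof}

Let $g(z)=P(zc)$. By (F1), $g$ is concave and $0\leq g(z)=O(\psi(z))$. Since $P$ is bounded, Claim \ref{claim:gain} implies
\begin{equation}\label{eq:crude}
 \Delta(z,\sigma)\leq O(\min\{z,2\}^s)\qquad\text{whenever }|\sigma|\leq z.
\end{equation}

\subsection{Encoding Max-Cut}\label{sec:maxcut}

Let $L$ be a sufficiently large integer, and set
\[ M=2^L,\qquad \zeta=M^{-5},\qquad a=M^{\lceil8+12/\bar s\rceil},\qquad m=Ma. \]
Note that $L=\Theta(\log m)$. The bound $k$ is $a$ in the case of CPP, and $m$ in the case of auctions. For $0\leq\ell\leq L$, a \emph{level-$\ell$ set} is a subset of $[m]$ of size $2^\ell a$.

Let $H$ be a multigraph with at most $M$ edges and no loops or isolated vertices. Let $\nu_i\geq\frac1{2M}$ be the degree of vertex $i$ divided by the sum of all degrees. Given $\ell<L$, take a level-$(\ell+1)$ set $Q$. Partition it into blocks $Q_i^+,Q_i^-$, two for each vertex, with $|Q_i^+|=|Q_i^-|$ within $1$ of $\nu_i2^\ell a$. For a set $S$ with $|S|\leq k$, define
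\[ z_i=\frac{|S\cap Q_i^+|+|S\cap Q_i^-|}{\nu_ik},\qquad\sigma_i=\frac{|S\cap Q_i^+|-|S\cap Q_i^-|}{\nu_ik},\qquad X=\sum_i\nu_iz_i=\frac{|S\cap Q|}{k}\leq1. \]
For an edge $ij$, let $z_{ij}=(z_i+z_j)/2$ and $\sigma_{ij}=(\sigma_i-\sigma_j)/2$. With $\ex_{ij}$ denoting the average over edges, and $W$ a large constant to be chosen, let
\begin{equation}\label{eq:VH}
 V_H(S)=\ex_{ij}\big[g(z_{ij})+\Delta(z_{ij},\sigma_{ij})\big]+W\sum_i\nu_i\,\psi(z_i).
\end{equation}
The term $\Delta$ rewards sets that follow a large cut. The last term discourages sets that concentrate on a few vertices. Finally, define
\[ \varphi(X)=g(X)+W\psi(X)+\beta'\kappa X^s,\qquad\delta=(\alpha'-\beta')\kappa>0. \]

\begin{lemma}[Soundness]\label{lem:sound}
There is a constant $W$ such that, if $H$ is a no-instance, then $V_H(S)\leq\varphi(X)$ for all $S$ with $|S|\leq k$.
\end{lemma}
\begin{proof}
We may assume $X>0$. Since $\ex_{ij}[z_{ij}]=X$, concavity gives $\ex_{ij}[g(z_{ij})]\leq g(X)$. Let $J(z)=\psi(X)+\psi'(X)(z-X)-\psi(z)\geq0$. Then $\sum_i\nu_i\psi(z_i)=\psi(X)-\sum_i\nu_iJ(z_i)$, so it suffices to show that
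\begin{equation}\label{eq:soundgoal}
 \ex_{ij}[\Delta(z_{ij},\sigma_{ij})]\leq\beta'\kappa X^s+W\sum_i\nu_iJ(z_i).
\end{equation}
Call a vertex \emph{typical} if $|z_i-X|\leq\eta X$.

First consider edges with two typical endpoints. Let $\sigma'_i=\sigma_i$ for typical $i$, and $\sigma'_i=0$ otherwise, so that $|\sigma'_i|\leq(1+\eta)X$. A convex function on a cube is maximized at a corner, and $H$ is a no-instance. Hence $\ex_{ij}[(\sigma'_i-\sigma'_j)^2/4]\leq\beta(1+\eta)^2X^2$. On the edges considered, $(1-\eta)X\leq z_{ij}\leq2$. By Claim \ref{claim:gain}, they contribute at most
\[ (1+\eta)\,\kappa\,((1-\eta)X)^{-\theta}\cdot\beta(1+\eta)^2X^2\leq\beta'\kappa X^s \]
to the left side of \eqref{eq:soundgoal}.

Next let $i$ be atypical, and let $\bar z_i=\min\{z_i,2\}$. Since $X\leq1$, we still have $|\bar z_i-X|\geq\eta X$, and therefore $|\bar z_i-X|\geq\frac\eta3(X+\bar z_i)$. The function $J$ is increasing to the right of $X$, so \eqref{eq:psi} gives
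\[ J(z_i)\geq J(\bar z_i)\geq\Omega\big((X+\bar z_i)^{-\theta}(\bar z_i-X)^2\big)\geq\Omega\big((X+\bar z_i)^s\big). \]
Take an edge $ij$ in which $i$ is atypical. If both endpoints are atypical, name them so that $z_i\geq z_j$. Then $\min\{z_{ij},2\}\leq2(X+\bar z_i)$. By \eqref{eq:crude}, a sufficiently large constant $W$ ensures that $\Delta(z_{ij},\sigma_{ij})\leq\frac W2(J(z_i)+J(z_j))$. All such edges together therefore contribute at most $W\sum_i\nu_iJ(z_i)$.
\end{proof}

We fix such a $W$. By \eqref{eq:psi}, there are constants $c_1>0$ and $C_1\geq1$ such that
\begin{equation}\label{eq:phi}
 c_1X\leq W\psi(X)\leq\varphi(X)\leq C_1\min\{\psi(X),X^{\bar s}\}\qquad\text{for }0\leq X\leq1.
\end{equation}

\begin{lemma}[Completeness]\label{lem:complete}
If $H$ is a yes-instance, then there is a level-$\ell$ set $A\sse Q$ with the following property. If $S$ is a uniformly random subset of $A$ of any given size $Xk\leq k$, then $\ex[V_H(S)]\geq\varphi(X)+\delta X^s-\zeta$.
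\end{lemma}
\begin{proof}
Let the signs $\chi_i$ describe a cut containing at least an $\alpha$ fraction of the edges, and let $A=\bigcup_iQ_i^{\chi_i}$. For $S\sse A$ we have $\sigma_i=\chi_iz_i$. If every $z_i$ were equal to $X$, then by Claim \ref{claim:gain} the right side of \eqref{eq:VH} would be at least
\[ g(X)+W\psi(X)+\alpha(1-\eta)\kappa X^s=\varphi(X)+\delta X^s. \]
In fact $|S\cap Q_i^{\chi_i}|$ is hypergeometric, with mean within $1$ of $\nu_iXk$ and variance at most $k$. There are at most $2M$ vertices, so $\sum_i\nu_i\ex|z_i-X|\leq2M(\sqrt k+1)/k$. By H\"older continuity and Jensen's inequality, the expected error is $O((M/\sqrt k)^{\bar s})=O(M^{-6})\leq\zeta$.
\end{proof}

\subsection{Expressing the Gadget in the Language}\label{sec:realize}

Call a set function \emph{basic} if it has the form $P(\sum_{u\in S}q(u))$ with $q(u)\in\RR_+^r$, or the form $\psi(\sum_{u\in S}q(u))$ with $q(u)\in\RR_+$, where all entries of $q$ are $O(M/k)$. Recall that $g(z)+\Delta(z,\sigma)$ is the average of $P(zc+\sigma d)$ and $P(zc-\sigma d)$, and that $c\pm d\geq0$. Hence $V_H$ is a non-negative combination of $O(M)$ basic functions, with total weight $1+W$.

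\begin{lemma}\label{lem:realize}
Let $V$ be a given non-negative combination of $O(M)$ basic functions with total weight $O(1)$. In time $\poly(M)$ we can sample a description of a valuation $v\in\V(\F)$ such that $v([m])=O(1)$ always, and with probability at least $1-\zeta$ we have $|v(S)-V(S)|\leq\zeta$ for all $S$ with $|S|\leq k$.
\end{lemma}
\begin{proof}
Truncating the integral that defines $P$ at $\Lambda=M^{6/s}$ changes it by $O(M^{-6})$. Given $\lambda\leq\Lambda$ and $q$, form a random copy $f_B$ as follows. Independently for each project $u$, place it in $B_i$ with probability $\lambda q_i(u)=O(\Lambda M/k)$, and in none of the sets with the remaining probability.

The contribution of $u$ to the counts $(|S\cap B_i|)_i$ is within total variation distance $O((\Lambda M/k)^2)$ of a vector of independent Poisson variables with the same means. Therefore, for $|S|\leq k$,
\[ \Big|\ex[f_B(S)]-F\Big(\lambda\sum_{u\in S}q(u)\Big)\Big|=O(\Lambda^2M^2/k)=O(M^{-6}). \]
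The same argument applies to $\psi$, with $\one[S\cap B\neq\emptyset]$ in place of $f_B$.

So by choosing at random a basic function, then $\lambda$, and then a copy, we obtain a single term of weight $O(1)$ whose expectation is within $O(M^{-6})$ of $V(S)$. This remains true when weights and probabilities are rounded to $O(\log M)$ bits. Let $v$ be the average of $mM^{12}$ independent such terms. Hoeffding's inequality and a union bound over the at most $2^m$ sets complete the proof.
\end{proof}

\subsection{Boosting the Menu}\label{sec:boost}

Suppose that for each $L$ we have a truthful-in-expectation mechanism for a \emph{single} player. On a report $v\in\V(\F)$ it outputs a random set $\A(v)\sse[m]$ of size at most $k$, and charges $\pay(v)$ in expectation. Suppose also that one algorithm samples $\A(v)$, for all $L$, in expected polynomial time. We do not need the payments to be efficiently computable.

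We make two normalizations. First, we relabel the projects by a uniformly random permutation before running the mechanism, and undo the relabeling afterwards. This preserves truthfulness. Afterwards, for every permutation $\pi$, the set $\A(\pi v)$ is distributed as $\pi\A(v)$, and $\pay(\pi v)=\pay(v)$.

Second, truthfulness implies that the descriptions of the zero valuation minimize $\pay$. We subtract a constant so that they pay $0$. Writing $u(v)=\ex[v(\A(v))]-\pay(v)$ for the truthful utility, and noting that any player may report zero, we then have
\begin{equation}\label{eq:normal}
 \pay(v)\geq0\qquad\text{and}\qquad u(v)\geq0.
\end{equation}

For a bounded function $h$ on $[0,1]$ and a level-$\ell$ set $A$, define
\[ U_\ell(h)=\sup_{v'}\Big\{\ex\Big[h\Big(\frac{|\A(v')\cap A|}{k}\Big)\Big]-\pay(v')\Big\}. \]
This is what the menu is worth to a player who cares only about how many projects of $A$ are chosen. By symmetry, it does not depend on the choice of $A$. It is monotone in $h$, and adding a constant to $h$ adds the same constant to $U_\ell(h)$.

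\begin{lemma}\label{lem:boost}
Unless $NP=RP$, there are infinitely many $L$ such that, for all $0\leq\ell<L$ and all $t\in[0,M]$,
\[ U_{\ell+1}(t\varphi)\ \geq\ U_\ell\big(t(\varphi+\delta X^s)\big)-M^{-3}. \]
\end{lemma}
\begin{proof}
Suppose that for every large $L$ some pair $(\ell,t)$ violates the inequality. Rounding $t$ down to a multiple of $M^{-4}$ changes both sides by $O(M^{-4})$. After this rounding, there is a multiple $\tau$ of $M^{-4}$, with $|\tau|=O(M)$, such that
\[ U_{\ell+1}(t\varphi)+\tfrac13M^{-3}\ \leq\ \tau\ \leq\ U_\ell\big(t(\varphi+\delta X^s)\big)-\tfrac13M^{-3}. \]
We show that, given $(\ell,t,\tau)$, we can solve the problem of Fact \ref{fact:maxcut} for multigraphs $H$ with at most $M$ edges. Apply Lemma \ref{lem:realize} to $V_H$, and assume that the resulting $v$ is within $\zeta$ of $V_H$.

\emph{No-instances.} By Lemma \ref{lem:sound}, $u(tv)\leq U_{\ell+1}(t\varphi)+t\zeta\leq\tau-\frac14M^{-3}$.

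\emph{Yes-instances.} Let $A$ be the set from Lemma \ref{lem:complete}, and let $v'$ be any report. A player with valuation $tv$ could report $\pi v'$, where $\pi$ is a uniformly random permutation of $A$. He would pay $\pay(v')$. The part of the outcome inside $A$ would have the size distribution of $\A(v')\cap A$, and would be uniformly random given its size. Truthfulness, the monotonicity of $v$, and Lemma \ref{lem:complete} now give
\[ u(tv)\geq U_\ell\big(t(\varphi+\delta X^s)\big)-2t\zeta\geq\tau+\tfrac14M^{-3}. \]

\emph{Estimating the utility.} Let $\val(t')=\ex[v(\A(t'v))]$, which lies between $0$ and $O(1)$. For $t'<t''$, truthfulness gives
\[ (t''-t')\val(t')\leq u(t''v)-u(t'v)\leq(t''-t')\val(t''). \]
Sum these inequalities over consecutive multiples of $M^{-4}$ in $[0,t]$. We get a lower and an upper bound on $u(tv)$ that differ by $O(M^{-4})$. By running $\A$ polynomially many times, we can estimate all the values $\val(t')$ involved to within $\zeta$, with high probability. This determines $u(tv)$ to within $O(M^{-4})$, and comparing with $\tau$ decides the instance.

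\emph{Removing the advice.} Given a formula, choose $M$ polynomial in its length and so large that every restriction of the formula reduces to a multigraph with at most $M$ edges. There are $\poly(M)$ candidates for $(\ell,t,\tau)$. For each of them, use the above test, amplified by repetition, to fix the variables one at a time. Accept only if a satisfying assignment is found. Unsatisfiable formulas are never accepted. Satisfiable ones are accepted with probability at least $1/2$, even if we stop the computation at a large constant times our polynomial bound on its expected running time. Hence $NP=RP$.
\end{proof}

From now on we assume $NP\neq RP$, and take $L$ to be one of the values provided by Lemma \ref{lem:boost}.

\begin{claim}\label{claim:iterate}
Let $\epsilon\in[0,1]$ and $\varphi_0\in\RR$ be such that $\delta X^s\geq\epsilon\,(\varphi(X)-\varphi_0)$ on $[0,1]$. Then for all $t\in[0,1]$,
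\[ U_L\big(t(\varphi-\varphi_0)\big)\ \geq\ U_0\big((1+\epsilon)^L\,t(\varphi-\varphi_0)\big)-LM^{-3}. \]
\end{claim}
\begin{proof}
For $t'\in[0,M]$, apply Lemma \ref{lem:boost} and subtract $t'\varphi_0$ from both sides. By the hypothesis, $U_{\ell+1}(t'(\varphi-\varphi_0))\geq U_\ell((1+\epsilon)t'(\varphi-\varphi_0))-M^{-3}$. Use this $L$ times. The multiplier never exceeds $2^L=M$.
\end{proof}

\subsection{Combinatorial Public Projects}\label{sec:cpp}

Suppose the ratio $\rho=\rho(m)$ is achievable for CPP. Run the mechanism with one player and $k=a$. Let the player report the additive valuation $|S\cap A|/k$, where $A$ is a level-$0$ set. The optimum is $1$, so his expected value is at least $\rho$, and by \eqref{eq:normal} he pays at most $1$. Let $\varphi_0=c_1\rho/2$. By \eqref{eq:phi}, we get $U_0(t(\varphi-\varphi_0))\geq t\varphi_0-1$ for all $t\geq0$. On the other hand $U_L(\varphi-\varphi_0)\leq C_1$, since payments are non-negative. So every $\epsilon$ that satisfies the hypothesis of Claim \ref{claim:iterate} has
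\begin{equation}\label{eq:final}
 (1+\epsilon)^L\,\rho=O(1).
\end{equation}

If $\theta>1$, then $\bar s=s$ and $\varphi(X)\leq C_1X^s$. We may take the constant $\epsilon=\min\{1,\delta/C_1\}$, and \eqref{eq:final} gives $\rho\le m^{-\Omega(1)}$.

If $\theta<1$, then $s>1$ and $\varphi(X)\leq C_1X$. Considering separately the cases $\varphi(X)\geq\varphi_0$ and $\varphi(X)<\varphi_0$, we see that
\[ \delta X^s\ \geq\ \delta C_1^{-s}\,\varphi(X)^s\ \geq\ \delta C_1^{-s}\,\varphi_0^{s-1}\,(\varphi(X)-\varphi_0). \]
We may thus take $\epsilon=\Theta(\rho^{1-\theta})$. If $\rho=(\log m)^{-C}$ with $0\le C<1/(1-\theta)$, then $\epsilon L\geq L^{\Omega(1)}$, and the left side of \eqref{eq:final} tends to infinity. This proves Theorem \ref{thm:lower} for CPP.

\subsection{Combinatorial Auctions}\label{sec:ca}

Let $\theta>1$. As above, the hypothesis of Claim \ref{claim:iterate} holds with $\epsilon=\min\{1,\delta/C_1\}$, and now we take $\varphi_0=0$. Fix a rational $\gamma'$ with $0<\gamma'<\frac12\log_2(1+\epsilon)$, and let
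\[ n=M,\qquad k=m,\qquad\omega=2^{-\lceil\gamma'L\rceil},\qquad\xi=\psi(1/n). \]
Note that $\xi=\Omega(1/M)$ and $\omega\xi=\Omega(M^{-2})$, so both are much larger than $\zeta$. Since $\omega=m^{-\Theta(1)}$, it suffices to rule out an auction with ratio $8\omega$ for $n$ players and $m$ items.

Let $\D$ be the following distribution over pairs $(A,v)$. Take a level-$0$ set $A$, apply Lemma \ref{lem:realize} to
\[ V(S)=\psi\big(|S\cap A|/m\big)+\omega\,\psi\big(|S|/m\big), \]
and relabel both $A$ and $v$ by a uniformly random permutation. Define a single-player mechanism by giving the player a uniformly random position in the auction, drawing the other $n-1$ reports independently from $\D$, and returning his bundle and payment. This mechanism is efficient and truthful-in-expectation, so Section \ref{sec:boost} applies to it.

Now let $(A,v)\sim\D$ and $S=\A(v)$. Since $\D$ is invariant under permutations, the first normalization does not affect the expectations below. The player is a uniformly random one among $n$ independent and identically distributed players, so $\ex|S|\leq m/n$. By concavity,
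\[ \ex[\psi(|S|/m)]\leq\xi,\qquad\text{and hence}\qquad\ex[v(S)]\leq(1+\omega)\xi+O(\zeta)\leq2\xi. \]
By \eqref{eq:normal}, both $\ex[\pay(v)]$ and $\ex[u(v)]$ are at most $2\xi$. With probability at least $1-\zeta$, we have $v(T)\geq\omega\psi(|T|/m)-\zeta$ for all $T$, and then $u(v)\geq U_L(\omega\psi)-\zeta$. It follows that
\begin{equation}\label{eq:catop}
 U_L(\omega\psi)\leq3\xi.
\end{equation}

For a bound at level $0$, consider the allocation that gives each player those items of his set $A$ that lie in no other player's set. A player gets $Y\leq a$ items, with $\ex[Y]=a(1-1/n)^{n-1}\geq a/e$. By concavity, $\psi(Y/m)\geq\xi Y/a$. The expected optimum is thus at least $n(\xi/e-O(\zeta))$, and the approximation guarantee gives $\ex[v(S)]\geq8\omega\xi/e-O(\zeta)$. The second term of $V$ accounts for at most $\omega\xi$ of this, so $\ex[\psi(|S\cap A|/m)]\geq\omega\xi$. Using $\varphi\geq W\psi$, we conclude that
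\begin{equation}\label{eq:cabottom}
 U_0(t\varphi)\geq tW\omega\xi-2\xi\qquad\text{for all }t\geq0.
\end{equation}

Apply Claim \ref{claim:iterate} with $t=\omega/C_1$, for which $t\varphi\leq\omega\psi$. By \eqref{eq:catop} and \eqref{eq:cabottom},
\[ 3\xi\ \geq\ (1+\epsilon)^L\,\frac{W\omega^2}{C_1}\,\xi-2\xi-LM^{-3}. \]
So $(1+\epsilon)^L\omega^2=O(1)$, contradicting the choice of $\gamma'$. This completes the proof of Theorem \ref{thm:lower}, and gives the negative part of Theorem \ref{thm:auctions}. The positive part is proved in Appendix \ref{app:auction}.

\subsection{Sums of Budget-Additive Valuations}

\begin{proof}[Proof of Theorem \ref{thm:budget}]
In place of copies of a template, use the terms $f_B(S)=\min\{2,|S\cap B_1|+2|S\cap B_2|\}$. Taking $B_1=\emptyset$ shows that coverage functions are available. When the counts $|S\cap B_i|$ are independent Poisson variables with means $y_i$, the expected value of $f_B(S)$ is
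\[ F(y)=2-(2+y_1)\,e^{-y_1-y_2},\qquad\text{with}\qquad\nabla^2F(y)=-e^{-y_1-y_2}\begin{pmatrix}y_1&1+y_1\\1+y_1&2+y_1\end{pmatrix}. \]
Property (F1) is immediate. For $c_0=(1,1)$ and $d_0=(2,-1)$, we get $d_0^\top\nabla^2F(\lambda c_0)\,d_0=(2-\lambda)e^{-2\lambda}$. Hence $I=\Gamma(\theta)\,2^{-\theta}(2-\theta/2)>0$, and (F2) holds. The proof of Theorem \ref{thm:lower} used nothing else about $f_B$, except that it is a bounded monotone function of the counts. It therefore applies with $\theta=3/2$.
\end{proof}

\appendix

\section{Solving the Convex Program}\label{app:solve}

Exact truthfulness requires sampling from the rounding of the exact optimum, which may be irrational. We use the method of \cite{DRY11,Dughmi11}: make the objective strongly concave, and compute its maximizer only as precisely as the coin flips require.

\begin{lemma}\label{lem:solve}
Suppose $\mu$ and $\epsilon$ are rational and computable in polynomial time, and $r_{\mu,\epsilon}$ is convex and $\alpha$-approximate for $\V(\F)$. Then CPP with valuations in $\V(\F)$ has a truthful-in-expectation mechanism with ratio $(1-\frac1{11m})\alpha$ that runs in expected polynomial time.
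\end{lemma}
\begin{proof}
Let $\eta=\frac1{11m}$, and modify the scheme as follows. With probability $1-\eta$, run $r_{\mu,\epsilon}(x)$. With probability $\eta(1-\|x\|^2/m)$, output a uniformly random singleton. Otherwise, output $\emptyset$. Let $v=\sum_iv_i$. If $v$ is zero, any $x$ is optimal; otherwise scale so that $v([m])=1$. With $G=\sum_N\mu(N)G_N$, the expected welfare is
\[ \Phi(x)=(1-\eta)\,G(p(x))+\eta\Big(1-\frac{\|x\|^2}{m}\Big)\frac1m\sum_jv(\{j\}). \]
Its maximum over $\PP_k$ is at least $(1-\eta)\alpha$ times the optimal welfare. Since $\sum_jv(\{j\})\geq1$, the function $\Phi(x)+\eta\|x\|^2/m^2$ is concave. The maximizer $x^*$ is therefore unique, and
\begin{equation}\label{eq:strong}
 \Phi(x^*)-\Phi(x)\geq\frac{\eta}{m^2}\,\|x-x^*\|^2\qquad\text{for all }x\in\PP_k.
\end{equation}

A copy $f_B$ contributes $\sum_Tw_T\big(1-(1-\sum_{i\in T}p(B_i))^N\big)$ to $G_N(p)$, where the $w_T$ are computed from the table of $f$. So $\Phi$ can be evaluated to $b$ bits in time polynomial in $b$ and the input length. This gives a weak membership oracle for the convex body $\{(x,z):x\in\PP_k,\ -1\leq z\leq\Phi(x)\}$, which lies in $[-1,1]^{m+1}$ and contains a known ball of radius $\frac1{2m}$. A linear function can be optimized over such a body, to within $2^{-b}$ in both feasibility and value, in polynomial time \cite[Section 4.3]{GLS88}. By \eqref{eq:strong}, we can therefore compute $x^*$ to $b$ bits in polynomial time. The same holds for $p(x^*)$, since $p$ is H\"older continuous with exponent $1/3$.

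To draw from $p(x^*)$, reveal the bits of a uniform number in $[0,1]$ one at a time. Compare it with increasingly precise estimates of the $m$ prefix sums of $p(x^*)$, until all comparisons are decided. More than $b$ bits are needed with probability $O(m2^{-b})$, so the expected time is polynomial. The coin with bias $1-\|x^*\|^2/m$ is handled in the same way. This implements the maximal-in-distributional-range rule exactly.

Finally, let $S$ be the outcome, and let $S^{-i}$ be a sample of the outcome when $v_i$ is replaced by zero. Charge player $i$ the amount $\sum_{j\neq i}(v_j(S^{-i})-v_j(S))$. Its expectation is his VCG payment.
\end{proof}

\section{A Mechanism for Combinatorial Auctions}\label{app:auction}

We prove the positive part of Theorem \ref{thm:auctions} by selling our lotteries in a random-sampling, fixed-price auction in the style of Dobzinski, Nisan and Schapira \cite{DNS06}. Let $\theta^*\leq1$. For each $Y\sse[m]$ and $1\le k\leq|Y|$, Section \ref{sec:mechanism} and Appendix \ref{app:solve} provide a range $\mathcal R(Y,k)$ of lotteries over at most $k$ items of $Y$. Given $v$, we can sample from the best lottery in this range, and compute its value to any precision. That value is at least $\rho\,v(T)$ for all $T\sse Y$ with $|T|\leq k$, where $\rho$ is a rational lower bound on the ratio of Theorem \ref{thm:upper} for at most $m$ projects. We obtain the ratio $\Omega(\rho/\log m)$ as follows.
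\begin{enumerate}
\item With probability $1/2$, sell all items as one bundle in a second-price auction, and stop.
\item Otherwise, set each player aside independently with probability $1/2$. These players get nothing. Let $R$ be the largest $v_i([m])$ among them. Stop if there are none, or if $R=0$.
\item Draw a price $q\in[\frac{\rho R}{8m},\frac{\rho R}2]$ with density $1/(q\ln 4m)$.
\item Visit the other players in a fixed order. When $Y$ is the set of unsold items, a player may take nothing, or any lottery in any $\mathcal R(Y,k)$ at price $qk$. Give him a sample from the option that is best for his report.
\end{enumerate}
No player influences the options he is offered, so the mechanism is truthful-in-expectation.

\emph{Welfare.} Let player $1$ have the largest value for $[m]$. If this value is at least $\OPT/2$, then step 1 alone gives expected welfare at least $\OPT/4$. Otherwise, condition on reaching step 2 and setting player $1$ aside, which has probability $1/4$. Then $R=v_1([m])<\OPT/2$.

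Let $(O_i)$ be an optimal allocation. As in Lemma \ref{lem:approx}, choose numbers $a_j\in[0,R]$ with $a(O_i)=v_i(O_i)$ and $v_i(T)\geq a(T)$ for $T\sse O_i$. Let $J$ be the set of items $j$ with $q\leq\rho a_j/2$ whose owner in $(O_i)$ is not set aside. A player $i$ who finds $T=J\cap O_i\cap Y$ unsold has expected utility at least $\rho\,a(T)-q|T|\geq q|T|$. The revenue is at least $q$ times the number of items sold. Every item of $J$ is either sold or still available when its owner is visited. Hence the expected welfare is at least
\[ \ex[q|J|]\ \geq\ \sum_{i\neq1}\sum_{j\in O_i}\frac12\cdot\frac{\rho a_j/2-\rho R/(8m)}{\ln4m}\ \geq\ \frac{\rho\,(\OPT-5R/4)}{4\ln4m}\ \geq\ \frac{3\rho\,\OPT}{32\ln4m}. \]

\emph{Running time.} We find a player's best $k$ by refining the estimates of $q$ and of the lottery values until the comparisons are decided. Over all sets $Y$, at most $2^m(m+1)^2$ prices make him indifferent between two values of $k$. The price $q$ falls within $2^{-b}\rho R$ of one of them with probability at most $2^{m-b}\poly(m)$, so the expected time is polynomial. To keep payments rational, we charge $\rho Rk$ with probability $q/(\rho R)$.

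\section{The Index of the Four-Element Templates}\label{app:example}

Let $T_i=\{1,2,3,4\}\setminus\{i\}$. The non-zero coefficients of the template $f_t$ in \eqref{eq:example} are
\[ w_{T_1}=w_{T_2}=w_{T_3}=1,\qquad w_{T_4}=t,\qquad w_{\{1,2,3,4\}}=-1. \]
Let $t>0$, and scale $p$ so that its entries sum to $1$. The four numbers $d(T_i)$ can be chosen freely, and $d(\{1,2,3,4\})=\frac13\sum_id(T_i)$. By the Cauchy--Schwarz inequality and its equality case, $f_t$ is $\theta$-concave if and only if
\[ \sum_{i=1}^3(1-p_i)^\theta+\frac1t\,(1-p_4)^\theta\leq9\qquad\text{for all probability vectors }p. \]
For $t\geq1/6$, this holds for every $\theta>0$. For $t<1/6$ and $\theta\leq1$, the left side is concave in $p$. It is maximized at $p=(\frac13,\frac13,\frac13,0)$, because there the last partial derivative, $-\theta/t$, is smaller than the other three, which equal $-\theta(2/3)^{\theta-1}$. The condition becomes
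\[ 3(2/3)^\theta+1/t\leq9. \]
For $1/7\leq t<1/6$, the index is therefore $\log_{3/2}\frac{3t}{9t-1}$. For $0<t<1/7$ the template is not $1$-concave, so its index exceeds $1$. The same holds for $t=0$, since the form in Definition \ref{def:index} is non-decreasing in $t$. The sets $\F=\{f_t:t\geq t_0,\ t\text{ rational}\}$, for real $t_0\in[1/7,1/6]$, realize every index in $[0,1]$.

We note finally that index zero goes beyond matroid rank sums. For $d=(2,2,2,-3)$ and $f=f_{1/6}$, equation \eqref{eq:hessian} gives $d^\top\HH^f_\emptyset d=0$. For the rank function $u$ of a matroid, $-d^\top\HH^u_\emptyset d$ is the sum of $d(C)^2$ over its parallel classes $C$. No non-empty set has $d(C)=0$, so this sum is positive unless $u$ is zero. Hence $f_{1/6}$ is not a matroid rank sum.

\end{document}
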